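\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\btr}{\overline{\operatorname{tr}}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bA}{\mathbf{A}}

\title{\bf Black Hole Interiors without Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verlinde and Verlinde reconstructed the black hole interior by quantum error correction, assuming ergodic emission amplitudes and a small code subspace. We show that ergodicity is not needed, and that a bounded number of codes covers all microstates. For any unitary emission process in which each microstate radiates thermally, the microstates can be sorted into at most $51d^2/\epsilon^2$ sectors, where $d$ is the dimension of the radiation Hilbert space. Each sector carries an exact algebra of interior operators, relative to which every state in the sector lies within $\epsilon$ of the Unruh vacuum. The number of sectors is independent of the Bekenstein-Hawking entropy and optimal up to a constant factor. If the microstates are energy eigenstates, the same operators work at all times. The interior of an old black hole then depends on the early radiation only through a classical label of at most $2\log_2(d/\epsilon)+6$ bits. The proof rests on an extension of the Kadison-Singer paving theorem to block matrices, which we derive.
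\end{abstract}

\tableofcontents

\section{Introduction}

Seen from outside, a black hole is a quantum system with $N=e^{S_{BH}}$ states that emits thermal radiation. An infalling observer expects each emitted quantum to be entangled with a partner behind the horizon. The firewall argument \cite{amps} shows that these two descriptions cannot be combined naively: if the black hole is maximally entangled with its early radiation, the partners cannot all be found inside it.

Verlinde and Verlinde \cite{vv} proposed to derive the partners from the outside description. They viewed emission as noise acting on a quantum code and built interior operators out of the recovery map. Their main result is that these operators have the correlation functions of the Unruh vacuum, for all states in a code subspace of dimension $N_{\rm code}\ll N$. The derivation treats the emission amplitudes as random matrices, and the operator algebra is deformed as the code grows. For a maximally mixed black hole they suggested a decomposition into smaller codes, each with its own smooth horizon.

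Much has been learned since. Papadodimas and Raju constructed mirror operators around each equilibrium state \cite{pr}, while a single set of operators for all states is obstructed \cite{nogo}. The size of the code that one reconstruction can handle was studied in \cite{alpha}. Other constructions rely on scrambling \cite{yoshida}, on pseudorandomness of the radiation \cite{ktp}, or on random non-isometric codes and a bound on complexity \cite{aehpv}. On the coding side, Ma, Tan and Wright proved that a Haar random code corrects the loss of a $d$-dimensional subsystem with worst-case error $O(d\sqrt{N_{\rm code}/N})$ \cite{mtw}, and optimal rates are known for random codes at finite temperature \cite{scrooge}. Large codes exist for arbitrary noise if the subspace may be chosen freely \cite{klv,hhwy}, but the Hamiltonian will generally move a state out of such a subspace. Codes spanned by energy eigenstates avoid this problem. They were obtained in \cite{eth} from eigenstate thermalization, including its assumption that off-diagonal matrix elements are small.

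In this paper we drop all assumptions about off-diagonal matrix elements. We start from an arbitrary unitary emission process and a prescribed basis of microstates, such as the energy eigenbasis. We show that the basis can be divided into $O(d^2/\epsilon^2)$ sectors, each with one exact interior algebra that works for all superpositions within it. The error is $\epsilon$ plus the amount by which individual microstates fail to radiate thermally, and this second term is unavoidable. Thus every thermally radiating system matches the error scaling of a Haar random code, with codes that are conserved in time and together span its Hilbert space. We also show that the number of sectors cannot be improved by more than a constant factor. The ergodic amplitudes of \cite{vv} turn out to be, in this respect, the hardest case.

Our main tool comes from the Kadison-Singer problem, solved by Marcus, Spielman and Srivastava \cite{mss}. This is no accident, since the simplest case of our result already implies their paving theorem. To get the optimal dependence on $d$ we will need a stronger form of it.

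Section 2 describes the model and the paving problem. Section 3 constructs the interior operators, applies them to old black holes, and shows that the number of sectors is optimal. Section 4 is a short summary. The two longer proofs are given in the Appendices.

\section{Preparing the Ground}

We first fix the model and say what we mean by a smooth horizon. We then look at what can go wrong without ergodicity.

\subsection{Microstates and Their Radiation}

Let $\cH_M$ be the $N$-dimensional space of black hole states, with a fixed orthonormal basis $\ket{i}$. As in \cite{vv}, one step of the evaporation is an isometry $V:\cH_M\to\cH_A\otimes\cH_B$,
\begin{equation}\label{V}
V\ket\psi=\sum_{n=1}^d C_n\ket\psi\,\ket n_b,\qquad \sum_n C_n^\dagger C_n=1 .
\end{equation}
Here $\cH_A$ describes the remaining black hole and $\cH_B$ the emitted radiation. We impose a cutoff so that $d=\dim\cH_B$ is finite, and assume throughout that $d\ge2$ and $N\ge 2d^2$. The cutoff is relaxed in section 3.3.

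Let $w_n$ be the normalized Boltzmann weights and $\rho_\beta=\sum_n w_n\ket n\bra n$ the thermal state. The Hawking partners are described by an auxiliary copy $\cH_a$ of $\cH_B$, called the ancilla. We will use the two vectors
\begin{equation}
\ket{0_U}=\sum_n\sqrt{w_n}\,\ket n_a\ket n_b,\qquad \ket I=\sum_n\ket n_a\ket n_b .
\end{equation}
The first is the Unruh vacuum. The second has norm $\sqrt d$.

A subspace $\cH_S\subset\cH_M$ has a smooth horizon, with error $\delta$, if there is an isometry $W:\cH_S\otimes\cH_a\to\cH_A$ such that
\begin{equation}\label{smooth}
\bigl\|\,V\ket\psi-W\ket\psi\ket{0_U}\,\bigr\|\le\delta\qquad\text{for all unit vectors }\ket\psi\in\cH_S .
\end{equation}
The map $W$ identifies a part of the remaining black hole with the partner modes. Its adjoint is the recovery operation.

There is an obvious necessary condition. Microstate $\ket i$ emits radiation in the state $\rho_i=\tr_A V\ket i\bra iV^\dagger$. Let
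\begin{equation}
\theta_i=\bigl(2-2\|\sqrt{\rho_i}\sqrt{\rho_\beta}\|_1\bigr)^{1/2}
\end{equation}
be its Bures distance from the thermal state. By Uhlmann's theorem \cite{uhlmann}, this is the smallest distance between a purification of $\rho_i$ and one of $\rho_\beta$. The minimum can be reached from any pair of purifications by a unitary on the purifying system. For $\ket\psi=\ket i$, the left-hand side of (\ref{smooth}) is therefore at least $\theta_i$, whatever $W$ is. We write
\begin{equation}
\theta=\max_i\theta_i,\qquad \theta_\psi=\Bigl(\sum_i|\langle i|\psi\rangle|^2\,\theta_i^2\Bigr)^{1/2}\le\theta .
\end{equation}
Smallness of $\theta$ says that each microstate emits Hawking radiation. For energy eigenstates it is the diagonal part of the subsystem eigenstate thermalization hypothesis \cite{dll}. It will be our only physical input.

\subsection{Where Ergodicity Enters}

The construction of \cite{vv} uses the Knill-Laflamme condition
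\begin{equation}\label{KL}
\bra jC_n^\dagger C_m\ket i= w_n\,\delta_{nm}\,\delta_{ij}
\end{equation}
for all pairs of states in the code. The equations with $i=j$ say that $\theta_i=0$. Those with $i\neq j$ are the ones for which ergodicity is invoked, and they do not follow from thermality.

For example, let $\cH_M=\cH'\otimes\mathbb C^2$, $d=2$, $w_n=\frac12$ and $C_n=1\otimes\ket n\bra n$. Take as microstates the products $\ket\ell\ket\pm$, where $\ket\pm$ are the even and odd superpositions of the two states $\ket n$. Then $\theta=0$. But the span of $\ket\ell\ket+$ and $\ket\ell\ket-$ contains a state whose radiation is pure, so this two-dimensional code has no smooth horizon.

A small code is therefore not enough, and the microstates must be grouped with some care. Grouping them at random does not work either. A random assignment to $r$ sectors separates all $N/2$ dangerous pairs with probability $(1-1/r)^{N/2}$. This leads to the question:
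\begin{quote}\it
If every microstate radiates thermally, can the microstates be divided into a number of smooth sectors that stays bounded as $N\to\infty$?
\end{quote}

\subsection{The Paving Problem}

To see how hard this is, take any Hermitian matrix $T$ with $\|T\|\le1$ and zero diagonal. Let $d=2$, $w_\pm=\frac12$, and let $C_\pm=\ket\pm\otimes\sqrt{(1\pm T)/2}$, with $\cH_A=\mathbb C^2\otimes\cH_M$. Again $\theta=0$. The difference between the two emission probabilities in the state $\ket\psi$ is $\bra\psi T\ket\psi$, so (\ref{smooth}) implies $|\bra\psi T\ket\psi|\le2\delta$ on $\cH_S$. A positive answer to our question thus divides $T$ into boundedly many principal submatrices of small norm. This is Anderson's paving form of the Kadison-Singer problem \cite{anderson,mss}.

For general $d$ there are many operators to control at once. Ravichandran and Srivastava proved that $m$ zero-diagonal Hermitian contractions can be paved simultaneously, with all largest eigenvalues below $\epsilon$, using $18m/\epsilon^2$ sets \cite{rs}. Even for equal weights $w_n$, a direct application to our problem involves of order $d^2$ operators, each to accuracy $\epsilon/d$. That costs of order $d^4/\epsilon^2$ sets. We will do better by paving one block matrix, using the following result.
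\begin{quote}\it
Let $X=(X_{ij})_{i,j=1}^N$ be a Hermitian matrix whose entries are finite matrix blocks, with $X_{ii}=0$. Let $\lambda$ be its largest eigenvalue and $\sigma^2=\max_i\sum_j\tr X_{ij}^\dagger X_{ij}$. For every integer $k\ge1$ the indices can be divided into $k$ sets $S$, possibly empty, whose principal submatrices satisfy
\begin{equation}\label{pave}
\lambda_{\max}(X_S)\le\frac\lambda k+\frac{2\sigma}{\sqrt k}\,.
\end{equation}
\end{quote}
Neither $N$ nor the size of the blocks appears. The theorem of \cite{rs} corresponds to blocks that are diagonal $m\times m$ matrices, for which $\sigma^2\le m$. There are also higher-rank versions of the Kadison-Singer theorem for sums of positive matrices \cite{cohen,kathuria}, but we do not know how to deduce (\ref{pave}) from them. A self-contained proof is given in Appendix A.

\section{Building the Interior}

We proceed in two steps. First we construct an exact isometry $W$ for a given set of microstates, and bound its error by the norm of a submatrix of one fixed operator $J$. Then we pave $J$.

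\subsection{An Exact Recovery Isometry}

Collect the emission amplitudes into one map $Y:\cH_M\otimes\cH_a\to\cH_A$,
\begin{equation}
Y\ket\psi\ket n_a=C_n\ket\psi,\qquad V\ket\psi=Y\ket\psi\ket I,\qquad \Gamma=Y^\dagger Y .
\end{equation}
The $d\times d$ block $\Gamma_{ji}$ has entries $\bra jC_n^\dagger C_m\ket i$. In particular, $\Gamma_{ii}$ is the transpose of $\rho_i$. Since each $C_n$ is a contraction,
\begin{equation}\label{Gnorm}
\|\Gamma\|=\Bigl\|\sum_nC_nC_n^\dagger\Bigr\|\le d .
\end{equation}
Choose a regulator $\eta>0$. We separate the diagonal and off-diagonal blocks by writing
\begin{equation}
\Gamma+\eta=u+\Delta,\qquad u=\sum_i\ket i\bra i\otimes u_i,\qquad u_i=\Gamma_{ii}+\eta .
\end{equation}
The operator $\Delta$ contains the terms that ergodicity would have allowed us to discard. We keep them, through the Hermitian operator
\begin{equation}\label{Lam}
\Lambda=\int_0^\infty\! dt\;e^{-tu}\Delta\, e^{-tu},\qquad u\Lambda+\Lambda u=\Delta .
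\end{equation}
Up to a factor of two, this is the symmetric logarithmic derivative of quantum estimation theory \cite{bc}. Its diagonal blocks vanish. The error will be measured by
\begin{equation}
J:\cH_M\to\cH_M\otimes\cH_a\otimes\cH_B,\qquad J\ket\psi=u^{1/2}\Lambda\ket\psi\ket I .
\end{equation}

Now let $S$ be a set of microstates with span $\cH_S$, and suppose that
\begin{equation}\label{size}
2d\,|S|\le\dim\cH_A .
\end{equation}
A subscript $S$ will denote restriction of all microstate indices to $S$. Because $u$ is block diagonal, the second equation in (\ref{Lam}) remains true after restriction. Hence
\begin{equation}\label{square}
(1+\Lambda_S)\,u_S\,(1+\Lambda_S)=\Gamma_S+F^2,\qquad F=(\eta+\Lambda_Su_S\Lambda_S)^{1/2}.
\end{equation}
The right-hand side is positive definite, so $1+\Lambda_S$ is invertible. The range of $Y_S$ has dimension at most $d|S|$. By (\ref{size}) there is an isometry $\iota$ from $\cH_S\otimes\cH_a$ into its orthogonal complement in $\cH_A$. Define
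\begin{equation}\label{Wprime}
W'=(Y_S+\iota F)\,(1+\Lambda_S)^{-1}\,u_S^{-1/2}.
\end{equation}
Equation (\ref{square}) says precisely that $W'^\dagger W'=1$. If (\ref{KL}) holds on $S$ and $\eta\to0$, the adjoint of $W'$ becomes the recovery operator of \cite{vv}.

To find the error, rearrange (\ref{Wprime}) as
\begin{equation}
W'u_S^{1/2}-Y_S=\iota F-W'u_S^{1/2}\Lambda_S ,
\end{equation}
and act on $\ket\psi\ket I$ with $\ket\psi$ a unit vector in $\cH_S$. The two terms on the right have squared norms $d\eta+\|J_S\psi\|^2$ and $\|J_S\psi\|^2$. Therefore
\begin{equation}\label{e1}
\bigl\|W'u^{1/2}\ket\psi\ket I-V\ket\psi\bigr\|\le\sqrt{d\eta}+2\|J_S\| .
\end{equation}

It remains to replace $u^{1/2}\ket I$ by the vacuum. The vector $u_i^{1/2}\ket I$ lies within $\sqrt{d\eta}$ of $\Gamma_{ii}^{1/2}\ket I$, which is a purification of $\rho_i$. By Uhlmann's theorem, the latter is at distance $\theta_i$ from $v_i\ket{0_U}$ for some unitary $v_i$ on the ancilla. Put $v=\sum_{i\in S}\ket i\bra i\otimes v_i$. Different values of $i$ contribute orthogonal vectors, so
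\begin{equation}
\bigl\|u^{1/2}\ket\psi\ket I-v\ket\psi\ket{0_U}\bigr\|\le\sqrt{d\eta}+\theta_\psi .
\end{equation}
Combining this with (\ref{e1}), the isometry $W=W'v$ satisfies
\begin{equation}\label{err}
\bigl\|V\ket\psi-W\ket\psi\ket{0_U}\bigr\|\le\theta_\psi+2\sqrt{d\eta}+2\|J_S\| .
\end{equation}

\subsection{Choosing the Sectors}

We apply (\ref{pave}) to
\begin{equation}
X=\begin{pmatrix}0&J^\dagger\\ J&0\end{pmatrix},
\end{equation}
viewed as an $N\times N$ matrix with blocks of size $1+d^2$. Its diagonal blocks vanish, and $\lambda_{\max}(X_S)=\|J_S\|$. We need to bound $\lambda$ and $\sigma$.

From (\ref{Gnorm}) and $0\le\Gamma_{ii}\le1$ we have $\|\Delta\|\le d$. Since $\int_0^\infty ue^{-2tu}dt=\frac12$, the Cauchy-Schwarz inequality applied to (\ref{Lam}) gives $\|u^{1/2}\Lambda u^{1/2}\|\le d/2$. Let $p_0\ge0$ be the smallest eigenvalue of any $\rho_i$. Then
\begin{equation}
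\lambda=\|J\|\le\frac{d^{3/2}}{2\sqrt{p_0+\eta}}\,.
\end{equation}

For $\sigma$, note that $J_{ji}$ is the vector $u_j^{1/2}\Lambda_{ji}\ket I$. The squared Hilbert-Schmidt norm of the block $X_{ji}$, for $j\ne i$, is
\begin{equation}
\|J_{ji}\|^2+\|J_{ij}\|^2=\tr\Lambda_{ji}^\dagger\,(u_j\Lambda_{ji}+\Lambda_{ji}u_i)=\tr\Lambda_{ji}^\dagger\Gamma_{ji} .
\end{equation}
Let $\ket{i,n}$ denote $\ket i$ times an eigenvector of $\Gamma_{ii}$ with eigenvalue $p_{in}$. In this basis, $\Lambda_{ji}$ is obtained by dividing the entries of $\Gamma_{ji}$ by $p_{jm}+p_{in}+2\eta$. Hence
\begin{equation}\label{kappa}
\sigma^2\le\kappa\equiv\max_i\sum_{j\ne i}\sum_{m,n}\frac{|\bra{j,m}\Gamma\ket{i,n}|^2}{p_{jm}+p_{in}}\,.
\end{equation}
Terms with $p_{in}=0$ are omitted, since then $\Gamma\ket{i,n}=0$.

This is where unitarity replaces ergodicity. The individual terms in (\ref{kappa}) need not be small, but their sum is bounded. Dropping $p_{jm}$ and using $\Gamma^2\le d\,\Gamma$, we find
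\begin{equation}
\kappa\le\max_i\sum_n\frac{\bra{i,n}\Gamma^2\ket{i,n}}{p_{in}}\le d^2 .
\end{equation}

Now (\ref{pave}) provides $k$ sets on which $\|J_S\|\le\lambda/k+2\sqrt{\kappa/k}$. To enforce (\ref{size}), cut them into pieces of size at most $\lfloor N/2d^2\rfloor$. This suffices because $V$ is an isometry, so that $\dim\cH_A\ge N/d$. Cutting does not increase $\|J_S\|$. It adds at most $4d^2$ sets, because $\lfloor N/2d^2\rfloor\ge N/4d^2$. We end up with at most $k+4d^2$ sectors, on each of which
\begin{equation}\label{fine}
\bigl\|V\ket\psi-W\ket\psi\ket{0_U}\bigr\|\le\theta_\psi+4\sqrt{\frac\kappa k}+2\sqrt{d\eta}+\frac{d^{3/2}}{k\sqrt{p_0+\eta}}\,.
\end{equation}

\subsection{The Interior Operators}

Choose $\eta=d/2k$. The last three terms of (\ref{fine}) then add up to at most $(4+2\sqrt2)\,d/\sqrt k$. This is at most $\epsilon$ for $k=\lceil(24+16\sqrt2)\,d^2/\epsilon^2\rceil$. For $\epsilon\le1$ and $d\ge2$ we have $k+4d^2\le51d^2/\epsilon^2$. We have proved our main result:
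\begin{quote}\it
Let $V$ be any isometry of the form (\ref{V}), with $d\geq2$ and $N\ge2d^2$. Let $\ket i$ be any orthonormal basis of $\cH_M$, and let $0<\epsilon\le1$. The basis can be divided into
\begin{equation}\label{count}
r\le 51\,\frac{d^2}{\epsilon^2}
\end{equation}
sets, spanning subspaces $\cH_1,\dots,\cH_r$, with isometries $W_\alpha:\cH_\alpha\otimes\cH_a\to\cH_A$ such that every unit vector $\ket\psi\in\cH_\alpha$ obeys
\begin{equation}\label{main}
\bigl\|V\ket\psi-W_\alpha\ket\psi\ket{0_U}\bigr\|\le\epsilon+\theta_\psi .
\end{equation}
\end{quote}
The error for each microstate thus lies between $\theta_i$ and $\theta_i+\epsilon$. The largest sector has entropy at least $S_{BH}-2\log(d/\epsilon)-4$.

Following \cite{vv}, we associate to every operator $A$ on the ancilla an operator on the black hole,
\begin{equation}\label{ops}
\bA_\alpha=W_\alpha\,(1\otimes A)\,W_\alpha^\dagger .
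\end{equation}
Since $W_\alpha^\dagger W_\alpha=1$, this map preserves products and adjoints exactly. The image of the identity is an exact projector, and all the $\bA_\alpha$ commute with the radiation. The deformation of the algebra found in \cite{vv} is absent.

In the state $W_\alpha\ket\psi\ket{0_U}$ these operators have exactly the vacuum correlators. So (\ref{main}) gives, for every density matrix $\rho$ on $\cH_\alpha$ and every radiation operator $B$,
\begin{equation}\label{corr}
\bigl|\tr\bigl(V\rho V^\dagger\bA_\alpha B\bigr)-\bra{0_U}AB\ket{0_U}\bigr|\le2(\epsilon+\theta)\,\|A\|\,\|B\| .
\end{equation}
The sharpest test of the horizon is to measure the projector $W_\alpha(1\otimes\ket{0_U}\bra{0_U})W_\alpha^\dagger$. This vacuum test fails with probability at most $(\epsilon+\theta)^2$. Because (\ref{main}) bounds the norm of a linear operator by $\epsilon+\theta$, these statements continue to hold when the black hole is entangled with any other system.

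Two extensions come at little cost. First, suppose we have several emission processes, for example different choices of radiation modes, with dimensions $d_1,d_2,\dots$. We can pave the direct sum of their matrices $X$. Then $\lambda$ is the largest of the individual values and $\sigma^2\le\sum_\ell d_\ell^2$. With $\eta_\ell=d_\ell/2k$, the same estimates give one partition that serves them all, with $d^2$ replaced by $\sum_\ell d_\ell^2$.

Second, let $\cH_B$ be a full Fock space, and let $\dim\cH_A\ge N$ as in \cite{vv}. Let $\Pi$ project on $d$ radiation states of total weight $1-\gamma^2$. Treat the rest as one extra outcome $*$ of weight $\gamma^2$, with $C_*=(1-\Pi)V$ taking values in a separate, sufficiently large summand added to $\cH_A$. This coarse graining is a channel on the radiation, so it does not increase $\theta_i$. Since $C_*^\dagger C_n=0$, the operators $u$, $\Lambda$ and $F$ do not mix $*$ with the other outcomes, and $v$ and $\iota$ can be chosen likewise. The isometries for $d+1$ outcomes therefore map the $d$ retained partner states into $\cH_A$. By the triangle inequality, (\ref{main}) holds with $\Pi\ket{0_U}$ in place of $\ket{0_U}$ and an extra error $\gamma$. So $d$ only needs to count the thermally populated states.

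\subsection{Late Times and Old Black Holes}

Take the $\ket i$ to be eigenstates of the black hole Hamiltonian $H_{BH}$. The projectors $P_\alpha$ on the sectors then commute with $H_{BH}$, and the label $\alpha$ is a conserved quantum number. Equation (\ref{corr}) holds for $e^{-iH_{BH}t}\rho\,e^{iH_{BH}t}$ at every time $t$, with the same operators and the same error. There are no exceptional times, and no restriction on the complexity of the state.

The same argument applies to a black hole in equilibrium, provided the near-horizon modes form a tensor factor $\cH_B$. In that case $\cH_M$ is an energy window of the full Hamiltonian and $V$ is its inclusion in $\cH_A\otimes\cH_B$. The statement then concerns the exact time evolution.

Now consider an old black hole,
\begin{equation}\label{old}
\ket\Psi=\frac1{\sqrt N}\sum_i\ket i\ket{\Phi_i},
\end{equation}
where the $\ket{\Phi_i}$ are orthonormal states of the early radiation, static in the interaction picture. Let $Q_\alpha$ project on the span of those $\ket{\Phi_i}$ for which $i$ belongs to sector $\alpha$. Define
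\begin{equation}\label{global}
\bA=\sum_\alpha\bA_\alpha\otimes Q_\alpha .
\end{equation}
The $Q_\alpha$ are mutually orthogonal, so these operators again form an exact algebra. For the same reason, the error vectors from different sectors are orthogonal. Hence (\ref{corr}) holds with $\bA$ for every state in
\begin{equation}
\mathcal L=\bigoplus_\alpha\ \cH_\alpha\otimes Q_\alpha\cH_{\rm early},
\end{equation}
and in particular for (\ref{old}).

The early radiation enters (\ref{global}) only through the commuting projectors $Q_\alpha$. They carry
\begin{equation}
\log_2r\le2\log_2(d/\epsilon)+6
\end{equation}
classical bits, however large the black hole is. Moreover, $\mathcal L$ is preserved by every operator on the early radiation that commutes with the $Q_\alpha$. Any measurement with such Kraus operators leaves the horizon smooth, even if it is arbitrarily complex and we condition on a very unlikely outcome. The distillation experiment of \cite{amps} can spoil the vacuum only by disturbing this label.

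None of this contradicts the arguments against state-independent interiors \cite{nogo}. A coherent superposition of different sectors is not covered by any single $\bA_\alpha$. One can always record $\alpha$ in a pointer with $r$ states, which then plays the role of the early radiation in (\ref{global}). This measurement conserves energy, but it does dephase the sectors. Removing state dependence with an external system was proposed in \cite{vv2}. Our result shows how small that system can be.

\subsection{How Many Sectors Are Needed?}

Could a better construction use fewer sectors? We answer this in a precise version of the ergodic model of \cite{vv}.

Fix a finite set of radiation energies $E$ with degeneracies $g_E$, and let $Z=\sum_Eg_Ee^{-\beta E}\ge1$ and $w_E=e^{-\beta E}/Z$. Let $\cH_A=\bigoplus_E\cH_{M-E}$, with $\dim\cH_{M-E}=Ne^{-\beta E}$. Take $V$ to be a Haar random isometry into the $NZ$-dimensional subspace of total energy $M$. We take the Boltzmann factors to be rational, and send $N\to\infty$ through values for which all dimensions are integers. Define
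\begin{equation}
\mu_2=\sum_Eg_E^2-1,\qquad \mu_3=\sum_E\frac{g_E^3}{w_E}-3\sum_Eg_E^2+2 .
\end{equation}
In Appendix B we prove the following.
\begin{quote}\it
In this ensemble $\theta\to0$ and $\kappa\to\mu_2/2Z$ in probability. For fixed $r$, with probability tending to one, every partition of the basis into $r$ sectors and every choice of interior operators for these sectors leaves some microstate that fails the vacuum test with probability at least
\begin{equation}\label{lower}
\frac{\mu_2}{4Zr+2\mu_3/\mu_2}-o(1).
\end{equation}
\end{quote}

Take a single energy level with $g_E=d$ and $e^{-\beta E}=1/d$, so that $V$ is a random unitary. Then (\ref{lower}) becomes $(d^2-1)/(4r+2d^2-4)$. A failure probability of at most $\epsilon^2\le\frac14$ therefore requires
\begin{equation}
r\ge\frac{d^2-1}{8\,\epsilon^2}\,.
\end{equation}
This shows that (\ref{count}) is optimal in both $d$ and $\epsilon$, up to a constant factor, among sectors spanned by a prescribed basis.

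For a general spectrum we use (\ref{fine}) with $\eta=1/k^2$. Since $p_0\to\min_Ew_E>0$, its last two terms are $O(1/k)$. Let $r_{\min}$ be the smallest number of sectors that achieves failure probability $\epsilon^2$. Taking first $N\to\infty$ and then $\epsilon\to0$, we obtain
\begin{equation}
\bigl(\tfrac14-o(1)\bigr)\,\frac{\mu_2}{Z\epsilon^2}\ \le\ r_{\min}\ \le\ \bigl(8+o(1)\bigr)\,\frac{\mu_2}{Z\epsilon^2}\,.
\end{equation}
For non-degenerate levels $\mu_2=d-1$. Up to the factor $Z$, this agrees with the crossover scale $N_{\rm code}/N\sim1/d$ estimated in \cite{vv}. Degeneracies make the allowed codes smaller.

\section{Summary}

We asked what a black hole must do in order to support interior operators with vacuum correlations. Each microstate must radiate thermally, and we have shown that this is also enough. Unitarity limits the total size of the off-diagonal emission amplitudes through the bound $\kappa\le d^2$. Paving then sorts the microstates into sectors within which these amplitudes are harmless. On each sector the explicit isometry (\ref{Wprime}) yields an exact interior algebra.

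The decomposition into smooth components suggested in \cite{vv} therefore exists for any thermally radiating system, and it can be chosen to commute with the Hamiltonian. It needs $O(d^2/\epsilon^2)$ components, and ergodic dynamics can require that many. For $d$ radiation states, about $2\log_2(d/\epsilon)$ classical bits of state dependence suffice.

The result has limits. We have assumed, and not derived, that the microstates of a given gravitational theory radiate thermally. We have not shown that the sectors or the operators can be found efficiently, and they are not unique. As in \cite{vv}, we have treated only outgoing modes and their partners. Whether the dynamics of an infalling observer selects one such decomposition remains open.

\appendix

\section{Paving Block Matrices}

Here we prove (\ref{pave}). We use the barrier method of \cite{mss}, applied to a power of a determinant as in \cite{lr,ab}. The comparison of a polynomial with its truncation is modeled on arguments in \cite{cohen,rs}, and the fact that truncation preserves stability is due to \cite{bb}. The observation that extends the method to arbitrary blocks is that vanishing diagonal blocks force the relevant zeros to be positive.

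\subsection{Admissible Polynomials}

A polynomial $p(z_1,\dots,z_N)$ is \emph{stable} if it has no zeros with all $\Imag z_i>0$. By Hurwitz's theorem, fixing some variables at real values gives a polynomial that is either stable or identically zero. We call $p$ \emph{admissible} if it is stable, has real coefficients, and equals $1$ on every coordinate axis. Admissibility is preserved by products and by rescaling the variables with non-negative constants.

Let $P_i$ project on the $i$-th block and put $D_z=\sum_iz_iP_i$. Our starting point is
\begin{equation}
p_X(z)=\det(1-D_zX).
\end{equation}
It is real for real $z$. It is stable because $D_z^{-1}-X$ has negative definite imaginary part when all $\Imag z_i>0$. It equals $1$ on the axes because $X_{ii}=0$. So it is admissible.

For admissible $p$ define $\Phi_i=-\partial_ip/p$. Call a point $z\ge0$ \emph{safe} for $p$ if $p>0$ on the whole box $[0,z]$. When one variable is singled out we write $z=(y,x)$ with $x=z_i$.

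\paragraph{Monotonicity and convexity.} Factoring $p$ in $z_i$ shows that $\Imag\Phi_i\ge0$ when all variables lie in the upper half plane. Start from a real point where $p\ne0$, and vary only $z_j$. On this line $p$ has only real zeros $\zeta_a$. By continuity, $\Phi_i$ is a real rational function of $z_j$ with non-negative imaginary part in the upper half plane. Such a function has the form
\begin{equation}
\Phi_i=c+c'z_j+\sum_a\frac{c_a}{\zeta_a-z_j},\qquad c',c_a\ge0 .
\end{equation}
Thus $\partial_j\Phi_i\ge0$ at every real point where $p\neq0$, and $\Phi_i$ is convex in $z_j$ to the left of the smallest zero. This includes the case $j=i$.

\paragraph{The zeros are positive.} Suppose $(y,0)$ is safe. Consider a box $[0,y]\times[x_0,0]$, with $x_0\le0$, on which $p>0$. There, monotonicity and the condition on the axes give $\Phi_i(y',x)\ge\Phi_i(0,x)=0$. So $p$ is non-increasing in $x$, and is bounded below on the box by $\min_{y'}p(y',0)>0$. This bound does not depend on $x_0$, so by continuity the box extends to all $x\le0$. Hence for $0\le y'\le y$,
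\begin{equation}\label{factor}
p(y',x)=p(y',0)\prod_a\Bigl(1-\frac x{\zeta_a}\Bigr),\qquad \zeta_a>0,\qquad\sum_a\frac1{\zeta_a}=\Phi_i(y',0),
\end{equation}
where the $\zeta_a$ depend on $y'$.

\paragraph{Truncation.} Let $\cT_i$ delete all terms of degree two or more in $z_i$:
\begin{equation}
\cT_ip\,(y,x)=p(y,0)\,\bigl[1-x\,\Phi_i(y,0)\bigr].
\end{equation}
If all variables lie in the upper half plane, then $p(y,0)\ne0$ and $\Imag\Phi_i(y,0)\ge0>\Imag(1/x)$. So $\cT_ip$ is stable, and hence admissible. For $x\ge0$ we have two facts.
\begin{itemize}
\item[(a)] If $(y,0)$ is safe for $p$ and $\cT_ip\,(y,x)>0$, then $(y,x)$ is safe for $\cT_ip$. Indeed, $0\le\Phi_i(y',0)\le\Phi_i(y,0)$ for $0\le y'\le y$.
\item[(b)] If $(y,x)$ is safe for $\cT_ip$, it is safe for $p$. Indeed, $(y,0)$ is safe for $p$, and (\ref{factor}) gives $x/\zeta_a\le x\,\Phi_i(y',0)<1$ for every zero.
\end{itemize}

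\subsection{Moving the Barrier}

Let $0<t<s$. Suppose that $(y,s)$ is safe for $p$ and that
\begin{equation}\label{barrier}
\Phi_i(y,s)\le\frac1t-\frac1s\,.
\end{equation}
By monotonicity $1-t\,\Phi_i(y,0)\ge t/s>0$, so by (a) the point $(y,t)$ is safe for $\cT_ip$. For $j\ne i$, the function $\Phi_j'$ belonging to $\cT_ip$ obeys
\begin{equation}\label{step}
\Phi_j'(y,t)=\Phi_j(y,0)+\frac{t\,\partial_j\Phi_i(y,0)}{1-t\,\Phi_i(y,0)}\le\Phi_j(y,0)+s\,\partial_i\Phi_j(y,0)\le\Phi_j(y,s).
\end{equation}
The first inequality uses $\partial_j\Phi_i=\partial_i\Phi_j\ge0$. The second uses convexity, which applies because (\ref{factor}) and safety place all zeros on this line to the right of $s$.

We may assume $\sigma>0$, since otherwise $X=0$. Note that $\lambda\ge0$ because $X$ is traceless. Take $p(z)=p_X(z/k)^k$ and
\begin{equation}
\frac1s=\frac\lambda k+\frac\sigma{\sqrt k},\qquad\frac1t=\frac\lambda k+\frac{2\sigma}{\sqrt k}\,.
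\end{equation}
The point $(s,\dots,s)$ is safe, because $D_z^{1/2}XD_z^{1/2}\le s\lambda<k$ throughout its box. At this point, using $\tr P_iX=0$,
\begin{equation}
\Phi_i=\tr\Bigl[P_i\,\frac X{1-sX/k}\Bigr]=\frac sk\tr\Bigl[P_i\,\frac{X^2}{1-sX/k}\Bigr]\le\frac{\sigma^2/k}{1/s-\lambda/k}=\frac1t-\frac1s\,.
\end{equation}
So (\ref{barrier}) holds for every $i$. We truncate the variables one at a time, lowering each from $s$ to $t$. By (\ref{step}), the condition (\ref{barrier}) persists for the variables not yet treated. We conclude that $\mathbf t=(t,\dots,t)$ is safe for $\cT_1\cdots\cT_N\,p_X(z/k)^k$.

\subsection{Selecting the Partition}

Assign to each index $i$ a probability vector $(\pi_{i1},\dots,\pi_{ik})$, and consider the admissible polynomial
\begin{equation}
q_\pi(z)=\cT_1\cdots\cT_N\prod_{\alpha=1}^kp_X(\pi_{1\alpha}z_1,\dots,\pi_{N\alpha}z_N).
\end{equation}
We have just shown that $\mathbf t$ is safe when all $\pi_{i\alpha}=1/k$.

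Suppose $\mathbf t$ is safe for $q_\pi$, and fix $i$. Let $q^{(\alpha)}$ be the polynomial obtained by concentrating the $i$-th probability vector on $\alpha$. At $z_i=0$, $q_\pi$ does not depend on this vector, and its coefficient of $z_i$ is linear in it. Hence
\begin{equation}
q_\pi=\sum_\alpha\pi_{i\alpha}\,q^{(\alpha)} ,
\end{equation}
and $q^{(\alpha)}(\mathbf t)>0$ for some $\alpha$. This polynomial equals its own truncation and agrees with $q_\pi$ at $z_i=0$. By (a), $\mathbf t$ is safe for it.

Doing this for each $i$ in turn assigns every index to one of $k$ sets $S_\alpha$. By (b) we may then remove all the truncations. So $\mathbf t$ is safe for the product itself, and in particular
\begin{equation}
\prod_\alpha\det(1-xX_{S_\alpha})>0\qquad\text{for }0\le x\le t .
\end{equation}
No $X_{S_\alpha}$ can have an eigenvalue of $1/t$ or more. This proves (\ref{pave}).

\section{The Ergodic Ensemble}

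Here we prove the statement of section 3.5. We first bound the success of an arbitrary recovery, and then evaluate the bound.

\subsection{A Bound on Any Recovery}

Let $S$ be a set of $K$ microstates. Any representation of the interior operators, and more generally any channel from the black hole to the ancilla, has the form $A\mapsto R^\dagger(1\otimes A)R$ for a contraction $R:\cH_A\to\mathcal F\otimes\cH_a$. Define $L=\bra{0_U}RV_S$, a map from $\cH_S$ to $\mathcal F$. The probability of passing the vacuum test, averaged over the states in $S$, is $\|L\|_2^2/K$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Let $w$ be the diagonal matrix of weights acting on the ancilla. Energy conservation implies that $\Gamma_S$ commutes with $w$. Put
\begin{equation}
G=\Gamma_S\,w^{-1}=1+T,\qquad\Omega=\tfrac12(1+G),\qquad\tau(\,\cdot\,)=\tfrac1K\tr(w\,\cdot\,).
\end{equation}
We have $\|L\|_2^2=\tr[(L^\dagger\otimes w^{1/2})RY_S]$. Insert $\Omega^{-1/2}\Omega^{1/2}$ and use Cauchy-Schwarz, as in Alberti's formula for the fidelity \cite{alberti}:
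\begin{equation}
\|L\|_2^4\le\tr\bigl[\Omega\,(L^\dagger L\otimes w)\bigr]\,\tr\bigl[\Gamma_S\,\Omega^{-1}\bigr].
\end{equation}
The first factor equals $\|L\|_2^2$, because the partial trace of $\Omega w=\frac12(w+\Gamma_S)$ over the ancilla is the identity. Using $\tau(1)=1$ and $\tau(T)=0$, we find that for every $R$ the average success probability is at most
\begin{equation}\label{fS}
f_S=\tau\Bigl(\frac{2G}{1+G}\Bigr)=1-\frac12\,\tau\Bigl(\frac{T^2}{2+T}\Bigr).
\end{equation}

\subsection{Averages and Fluctuations}

We use two standard facts about a Haar random unitary of size $D$. First, a function with Lipschitz constant $\ell$ in Hilbert-Schmidt norm deviates from its mean by more than $x$ with probability at most $2e^{-cDx^2/\ell^2}$, where $c>0$ is an absolute constant \cite{meckes}. Second, a random projector $P$ of rank $\nu D$ is asymptotically free from bounded deterministic matrices with a limiting distribution \cite{voiculescu}. For traceless $a_1,a_2,a_3$ and the normalized trace $\btr$, this gives
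\begin{equation}\label{free}
\mathbb E\,\btr(Pa_1\cdots Pa_h)=\nu^h\,\btr(a_1\cdots a_h)+o(1),\qquad h=2,3 .
\end{equation}

Take $K=\lceil N/r\rceil$ and $D=NZ$, so that $P=V_SV_S^\dagger$ has $\nu\to1/Zr$. For $E_n=E_m$, let $e_{nm}$ be the restriction of $\ket n\bra m$ to the subspace of total energy $M$. Then $\btr\, e_{nm}=w_n\delta_{nm}$. The non-zero blocks of $T$ are the compressions of the traceless matrices $e_{nm}/w_n-\delta_{nm}$. The matrix $\hat G$ with blocks $e_{nm}/w_n$ satisfies
\begin{equation}
\sum_nw_n\,\btr\,(\hat G^h)_{nn}=\sum_Eg_E^h\,w_E^{2-h},\qquad h\ge1 .
\end{equation}
The second and third moments of $\hat G-1$ are therefore $\mu_2$ and $\mu_3$. By (\ref{free}),
\begin{equation}
m_2\equiv\mathbb E\,\tau(T^2)\to\frac{\mu_2}{Zr},\qquad m_3\equiv\mathbb E\,\tau(T^3)\to\frac{\mu_3}{(Zr)^2}\,.
\end{equation}
Since $2+T\ge1$, another use of Cauchy-Schwarz in (\ref{fS}) gives
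\begin{equation}\label{mean}
1-\mathbb Ef_S\ge\frac{m_2^2}{2\,(2m_2+m_3)}\ \longrightarrow\ \frac{\mu_2}{4Zr+2\mu_3/\mu_2}\,.
\end{equation}

We need this for all $S$ at once. Let $Y_E$ be the restriction of $Y_S$ to ancilla energy $E$. Then $Kf_S$ is the sum over $E$ of $w_E$ times the sum of $2s^2/(1+s^2)$ over the $Kg_E$ singular values $s$ of $Y_E/\sqrt{w_E}$, zeros included. This function of $s$ has slope less than $2$. The vector of singular values is $1$-Lipschitz in Hilbert-Schmidt norm. So for two isometries $V$ and $V'$,
\begin{equation}
|f_S-f_S'|\le\frac2{\sqrt K}\sum_E\sqrt{g_Ew_E}\;\|Y_E-Y_E'\|_2\le\frac2{\sqrt K}\,\|V-V'\|_2 .
\end{equation}
A deviation of $N^{-1/4}$ from the mean thus has probability at most $2\exp(-cN^{3/2}/4r)$. There are fewer than $2^N$ sets $S$. With probability tending to one, all of them obey the bound (\ref{mean}) up to $o(1)$. Every partition into $r$ sectors has a sector containing such a set, and some state in that set does no better than the average. This proves (\ref{lower}).

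Finally, the functions $\bra iV^\dagger e_{nm}V\ket i$ and $\sum_{j\ne i}|\bra jV^\dagger e_{nm}V\ket i|^2$ have bounded Lipschitz constants, so they concentrate around their means uniformly in $i$. The first has mean $w_n\delta_{nm}$, which shows that $\theta\to0$. Given $V\ket i$, the other columns of $V$ are uniformly distributed in its orthogonal complement. The mean of the second therefore tends to $(w_n-w_n^2\delta_{nm})/Z$. Within each energy level the denominators in (\ref{kappa}) tend to $2w_E$, so
\begin{equation}
\kappa\to\sum_{E_n=E_m}\frac{w_n-w_n^2\delta_{nm}}{2w_nZ}=\frac{\mu_2}{2Z}\,.
\end{equation}

\end{document}
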